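\documentclass[11pt]{article}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square, numbers, sort]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PsiKN}{\Psi_{\scriptscriptstyle K}^{\scriptscriptstyle N}}

\title{A short proof of the localization bound for\\
directional polynomial wavelets on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give an elementary proof of Schoppert's localization bound for directional polynomial wavelets on $\mathbb{S}^{d-1}$, $d\geq 3$. The original argument reduces the problem to a localization theorem for derivatives of Jacobi kernels. Ours needs neither the reduction nor that theorem. Instead, the three-term recurrence is applied to the wavelet itself and the resulting sum is estimated by the Cauchy--Schwarz inequality. This also gives a stronger statement, in which the window function needs fewer derivatives, the order of decay does not depend on the directionality parameter, and the influence of this parameter on the bound is explicit.
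\end{abstract}

\paragraph{Keywords.}
Directional wavelets, localization bounds, spherical harmonics, three-term recurrence

\paragraph{Mathematics Subject Classification.} 42C40, 42C15, 33C55

\section{Introduction}\label{sec1}
Polynomial frames on the sphere $\mathbb{S}^{d-1}$ owe much of their usefulness to the rapid decay of the frame functions away from their centers. For zonal systems, this decay is a statement about smoothly filtered sums of Gegenbauer polynomials, and several proofs are available (see e.g.\ \citep{BD, DX, DMT, NPW}).

Directional wavelets, which also respond to the orientation of a feature, were constructed on $\mathbb{S}^2$ in \citep{WMVB}. Their localization was established in \citep{MDW} and sharpened in \citep[Proposition~3.1]{SchEdge}. Schoppert \citep{Sch} extended the construction to all $d\geq3$. His wavelets $\PsiKN$, recalled in \eqref{wavelet} below, depend on a scale $N$, a directionality parameter $K$ and a window function $\kappa$. The main theorem of that paper, \citep[Theorem~4.1]{Sch}, states that for $q\in\mathbb{N}$ and $\kappa\in C^{3q-1}([0,\infty))$ one has
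\begin{equation}\label{old1}
\lvert \PsiKN(\eta)\rvert \leq \frac{c\, N^{d-1}}{(1+N\theta)^q}\sum_{m=0}^K (N\sin\theta)^m, \quad \eta\in\mathbb{S}^{d-1},
\end{equation}
and hence
\begin{equation}\label{old2}
\lvert \PsiKN(\eta)\rvert \leq \frac{c\, N^{d-1}}{(1+N\theta)^{q-K}}, \quad \eta\in\mathbb{S}^{d-1}.
\end{equation}
Here, $\theta$ is the distance from $\eta$ to the north pole and $c$ is independent of $N$ and $\eta$.

The proofs in \citep{Sch, SchEdge} proceed in four steps. The spherical harmonics are expressed through derivatives of zonal ones, the normalization factors are expanded asymptotically in the degree, the remainder is controlled by Markov's inequality, and each main term is estimated by the localization theorem for derivatives of Jacobi kernels \citep[Theorem~2.6.7]{DX}. The decay comes from this last theorem, which in turn rests on repeated summation by parts and on pointwise estimates for Jacobi polynomials. The later article \citep{SchCurv} quotes the bound from \citep{Sch}, and we are not aware of another proof covering all dimensions.

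In this paper, we replace all four steps by a single computation. Multiplying $\PsiKN$ by $2-2\cos\theta$ acts on its Fourier coefficients as a second difference in the degree, up to a perturbation of relative size $(K+1)^2/N^2$. Hence, each multiplication makes the coefficients smaller by a factor of this order, and the trivial estimate for a sum of spherical harmonics finishes the proof. No known localization result is invoked, and the values of the normalization factors are never needed. The outcome, \autoref{theorem1}, implies \eqref{old1} without the sum over $m$ and \eqref{old2} with the exponent $q$ in place of $q-K$. It uses $2\lceil q/2\rceil$ derivatives of $\kappa$ instead of $3q-1$.

We emphasize that multiplying by powers of $1-\cos\theta$ and applying the three-term recurrence is a known device in the zonal setting. It was used by Mayeli \citep[Lemma~4.1]{May} for Legendre series and by Durastanti, Marinucci and Todino \citep[Proposition~2.1]{DMT} for zonal needlets. These are the closest predecessors of our argument. Lemma~\ref{lemma1} is also classical, being the recurrence for orthonormal Gegenbauer polynomials. What we add is the observation that, in this orthonormal form, the device applies directly to all directional components at once, since the direction enters only through the small perturbation mentioned above.

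The article has two further sections. In \autoref{sec2}, we fix the notation and record the textbook formulas on which we rely. \autoref{sec3} contains the localization bound, its proof, and the deduction of \eqref{old1} and \eqref{old2}.

\section{Preliminaries}\label{sec2}
In this section, we collect what is needed about spherical harmonics, keeping the notation of \citep{Sch}. Let $d\geq3$ and $\lambda=(d-2)/2$. The sphere $\mathbb{S}^{d-1}\subset\mathbb{R}^d$ carries the rotation-invariant probability measure, and $\langle\cdot,\cdot\rangle_{\mathbb{S}^{d-1}}$ denotes the inner product of $L^2(\mathbb{S}^{d-1})$. A point $\eta\in\mathbb{S}^{d-1}$ has the usual spherical coordinates $\theta_1,\dots,\theta_{d-1}$. The last of these is its geodesic distance to the north pole $e^d=(0,\dots,0,1)^\top$, and we abbreviate
\begin{equation*}
\theta=\theta_{d-1}=\dist(\eta,e^d)\in[0,\pi].
\end{equation*}

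For $\mu>0$, the Gegenbauer polynomials are determined by $C_{-1}^\mu=0$, $C_0^\mu=1$ and
\begin{equation}\label{gegenbauer}
2(j+\mu)\,t\,C_j^\mu(t)=(j+1)\,C_{j+1}^\mu(t)+(j+2\mu-1)\,C_{j-1}^\mu(t), \quad j\in\mathbb{N}_0,
\end{equation}
see \citep[Section~4.7]{Sze}. For $n\in\mathbb{N}_0$, let
\begin{equation*}
\mathcal{I}_n^d=\{(k_1,\dots,k_{d-2})\in\mathbb{N}_0^{d-3}\times\mathbb{Z} : n\geq k_1\geq\dots\geq k_{d-3}\geq\lvert k_{d-2}\rvert\},
\end{equation*}
which means $\lvert k_1\rvert\leq n$ if $d=3$. The standard orthonormal basis of $L^2(\mathbb{S}^{d-1})$ (see \citep[Chapter~IX]{Vil}) consists of the spherical harmonics
\begin{equation*}
Y_k^{d,n}(\eta)=A_k^n\,\mathrm{e}^{\mathrm{i}k_{d-2}\theta_1}\prod_{j=0}^{d-3}C_{k_j-\lvert k_{j+1}\rvert}^{\frac{d-j-2}{2}+\lvert k_{j+1}\rvert}(\cos\theta_{d-j-1})\,\sin^{\lvert k_{j+1}\rvert}(\theta_{d-j-1}), \quad k\in\mathcal{I}_n^d,
\end{equation*}
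where $k_0=n$ and $A_k^n>0$ is a normalization factor. All we use from this formula is that
\begin{equation}\label{separation}
Y_k^{d,n}(\eta)=A_k^n\,C_{n-\lvert k_1\rvert}^{\mu_k}(\cos\theta)\,H_k(\eta), \qquad \mu_k=\lambda+\lvert k_1\rvert,
\end{equation}
with a function $H_k$ that does not depend on $n$. The harmonics of degree $n$ span a space $\mathcal{H}_n^d$, and the diagonal case of the addition theorem (see \citep[Chapter~1]{DX}) reads
\begin{equation}\label{addition}
\sum_{k\in\mathcal{I}_n^d}\lvert Y_k^{d,n}(\eta)\rvert^2=\dim\mathcal{H}_n^d=\frac{2n+d-2}{(d-2)!}\prod_{i=1}^{d-3}(n+i).
\end{equation}

In terms of spherical harmonics, \eqref{gegenbauer} takes the following symmetric form.

\begin{lemma}\label{lemma1}
For $k\in\mathcal{I}_n^d$ with $\lvert k_1\rvert<n$ it holds that
\begin{equation*}
2\cos\theta\;Y_k^{d,n}=b_k(n)\,Y_k^{d,n+1}+b_k(n-1)\,Y_k^{d,n-1}, \qquad
b_k(s)=\sqrt{1-\frac{\mu_k(\mu_k-1)}{(s+\lambda)(s+\lambda+1)}}.
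\end{equation*}
\end{lemma}
\begin{proof}
Fix $k$, let $n\geq\lvert k_1\rvert$, and write $\mu=\mu_k$ and $j=n-\lvert k_1\rvert$. By \eqref{gegenbauer} and \eqref{separation}, we have $2\cos\theta\;Y_k^{d,n}=\alpha_nY_k^{d,n+1}+\beta_nY_k^{d,n-1}$, where the last term is absent for $j=0$ and
\begin{equation*}
\alpha_n=\frac{j+1}{j+\mu}\,\frac{A_k^n}{A_k^{n+1}}>0, \qquad
\beta_{n+1}=\frac{j+2\mu}{j+\mu+1}\,\frac{A_k^{n+1}}{A_k^n}>0.
\end{equation*}
By orthonormality, both numbers equal $\langle 2\cos\theta\;Y_k^{d,n},Y_k^{d,n+1}\rangle_{\mathbb{S}^{d-1}}$. Thus, each is the square root of their product
\begin{equation*}
\frac{(j+1)(j+2\mu)}{(j+\mu)(j+\mu+1)}=1-\frac{\mu(\mu-1)}{(j+\mu)(j+\mu+1)}.
\end{equation*}
Since $j+\mu=n+\lambda$, this gives $\alpha_n=\beta_{n+1}=b_k(n)$.
\end{proof}

We close this section with the definition of the wavelets from \citep{Sch}. Let $K\in\mathbb{N}_0$. The directionality components are complex numbers $\zeta_{K,k}^{d,n}$ which vanish for $\lvert k_1\rvert>K$, do not depend on $n$ for $n\geq K$, and satisfy
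\begin{equation}\label{zeta}
\sum_{k\in\mathcal{I}_n^d}\lvert\zeta_{K,k}^{d,n}\rvert^2=1, \quad n\in\mathbb{N}.
\end{equation}
Given a window function $\kappa$ with $\supp(\kappa)\subset[1/2,2]$, which we extend by zero to $\mathbb{R}$, one sets
\begin{equation}\label{wavelet}
\PsiKN=\sum_{n=1}^\infty\sum_{k\in\mathcal{I}_n^d}\sqrt{\dim\mathcal{H}_n^d}\;\kappa\!\left(\frac nN\right)\zeta_{K,k}^{d,n}\,Y_k^{d,n}, \quad N\in\mathbb{N}.
\end{equation}
The windows in \citep{Sch} have additional structure, which serves to produce tight frames and plays no role here.

\section{Localization}\label{sec3}
In this section, we write $\|g\|_{C^p}=\max_{0\leq i\leq p}\sup_{x\in\mathbb{R}}\lvert g^{(i)}(x)\rvert$. The letter $c$ stands for positive constants, not always the same, which depend only on $d$ and on the integer $r$ below. In particular, they are independent of $N$, $K$, $\kappa$ and the directionality components.

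\begin{theorem}\label{theorem1}
Let $r\in\mathbb{N}$ and let $\PsiKN$ be given by \eqref{wavelet} with $\kappa\in C^{2r}([0,\infty))$. Then, for all $N\in\mathbb{N}$ and $K\in\mathbb{N}_0$,
\begin{equation}\label{main}
\lvert\PsiKN(\eta)\rvert\leq c\,\|\kappa\|_{C^{2r}}\,N^{d-1}\left(1+\frac{N\dist(\eta,e^d)}{K+1}\right)^{-2r}, \quad \eta\in\mathbb{S}^{d-1}.
\end{equation}
\end{theorem}
\begin{proof}
Put $h=1/N$ and $M=K+d$, so that $K+1\leq M\leq d(K+1)$.

\medskip\noindent
\textbf{The trivial estimate.} For a family $(g_k)$ of continuous functions on $\mathbb{R}$ supported in $[1/4,3]$, let
\begin{equation*}
S[(g_k)]=N^{\lambda}\sum_{n=1}^\infty\;\sum_{k\in\mathcal{I}_n^d,\ \lvert k_1\rvert\leq K}g_k(nh)\,\zeta_{K,k}^{d,n}\,Y_k^{d,n}.
\end{equation*}
The Cauchy--Schwarz inequality in $k$, together with \eqref{addition} and \eqref{zeta}, yields
\begin{equation}\label{trivial}
\lvert S[(g_k)]\rvert\leq N^\lambda\max_k\|g_k\|_{C^0}\sum_{n=1}^{3N}\sqrt{\dim\mathcal{H}_n^d}\leq c\,N^{d-1}\max_k\|g_k\|_{C^0}.
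\end{equation}
The wavelet $\PsiKN$ is the sum $S[(g_k)]$ in which every $g_k$ equals
\begin{equation*}
f(x)=\kappa(x)\left(\frac{2x+(d-2)h}{(d-2)!}\prod_{i=1}^{d-3}(x+ih)\right)^{1/2}.
\end{equation*}
The second factor is a smooth function of $(x,h)$ on the compact set $[1/2,2]\times[0,1]$, so $\|f\|_{C^{2r}}\leq c\,\|\kappa\|_{C^{2r}}$. Hence, \eqref{trivial} proves \eqref{main} if $N\theta\leq8\pi rM$. From now on, we assume that $N\theta>8\pi rM$. Since $\theta\leq\pi$, this implies
\begin{equation}\label{largeN}
N>8rM.
\end{equation}

\medskip\noindent
\textbf{Multiplication by $2-2\cos\theta$.} Let $\lvert k_1\rvert\leq K$ and $x\in[1/4,3]$, and put
\begin{equation*}
\sigma=\mu_k(\mu_k-1)h^2, \qquad P=(x+\lambda h)(x+\lambda h+h).
\end{equation*}
Then $P\geq1/16$, while $1/2\leq\mu_k\leq M$ and \eqref{largeN} give $\lvert\sigma\rvert\leq(Mh)^2\leq1/64$. The recurrence coefficient from Lemma~\ref{lemma1} differs from $1$ by
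\begin{equation*}
v_k(x):=1-b_k(Nx)=1-\sqrt{1-\sigma/P}=\frac{\sigma}{P+\sqrt{P(P-\sigma)}}.
\end{equation*}
The last denominator is a smooth positive function of $(x,h,\sigma)$ on the compact set $[1/4,3]\times[0,1]\times[-1/64,1/64]$. Consequently,
\begin{equation}\label{potential}
\lvert v_k^{(i)}(x)\rvert\leq c\,(Mh)^2, \qquad x\in[1/4,3],\quad 0\leq i\leq 2r.
\end{equation}
For a function $g$ supported in $J=[3/8,17/8]$, we define
\begin{equation*}
L_kg(x)=\bigl[2g(x)-g(x-h)-g(x+h)\bigr]+v_k(x-h)\,g(x-h)+v_k(x)\,g(x+h),
\end{equation*}
where a product is read as zero if its factor $g(x\pm h)$ vanishes. As $h<1/8$, only values of $v_k$ in $(1/4,3)$ are involved, and $L_kg$ is supported in this interval.

Now let all $g_k$ be supported in $J$. Every degree occurring in $S[(g_k)]$ or $S[(L_kg_k)]$ exceeds $N/4>K$. For such degrees, Lemma~\ref{lemma1} applies and the directionality components do not depend on $n$. After multiplying $\sum_n g_k(nh)Y_k^{d,n}$ by $2-2\cos\theta$, the coefficient of $Y_k^{d,n}$ is
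\begin{equation*}
2g_k(nh)-b_k(n-1)\,g_k(nh-h)-b_k(n)\,g_k(nh+h)=L_kg_k(nh).
\end{equation*}
Therefore,
\begin{equation}\label{identity}
(2-2\cos\theta)\,S[(g_k)]=S[(L_kg_k)].
\end{equation}
Furthermore, for $g\in C^{p+2}(\mathbb{R})$ supported in $J$, the square bracket in the definition of $L_kg$ equals $-\int_{-h}^h(h-\lvert t\rvert)\,g''(x+t)\,\mathrm{d}t$, so its $C^p$-norm is at most $h^2\|g\|_{C^{p+2}}$. Applying the Leibniz rule and \eqref{potential} to the other two terms, we obtain
\begin{equation}\label{gain}
\|L_kg\|_{C^p}\leq c\,(Mh)^2\,\|g\|_{C^{p+2}}, \qquad 0\leq p\leq2r-2.
\end{equation}

\medskip\noindent
\textbf{Iteration.} The operator $L_k$ widens a supporting interval by at most $h$ on either side. Since $\supp(f)\subset[1/2,2]$ and $rh<1/8$, the functions $f,L_kf,\dots,L_k^rf$ are all supported in $J$. Using \eqref{identity} and \eqref{gain} $r$ times each, and \eqref{trivial} once, we arrive at
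\begin{equation*}
(2-2\cos\theta)^r\,\lvert\PsiKN\rvert=\lvert S[(L_k^rf)]\rvert\leq c\,N^{d-1}\left(\frac MN\right)^{2r}\|\kappa\|_{C^{2r}}.
\end{equation*}
Finally, $2-2\cos\theta\geq4\theta^2/\pi^2$, and $1+N\theta/(K+1)\leq(d+1)N\theta/M$ because $N\theta\geq M$. This proves \eqref{main}.
\end{proof}

The full statement of \citep[Theorem~4.1]{Sch} is an immediate consequence.

\begin{corollary}\label{corollary1}
Let $q\in\mathbb{N}$, $r=\lceil q/2\rceil$ and $\kappa\in C^{2r}([0,\infty))$. Then, for all $N\in\mathbb{N}$ and $K\in\mathbb{N}_0$,
\begin{equation}\label{final}
\lvert\PsiKN(\eta)\rvert\leq\frac{c\,(K+1)^q\,\|\kappa\|_{C^{2r}}\,N^{d-1}}{(1+N\dist(\eta,e^d))^q}, \quad \eta\in\mathbb{S}^{d-1}.
\end{equation}
In particular, \eqref{old1} and \eqref{old2} hold whenever $\kappa\in C^{3q-1}([0,\infty))$, with a constant depending only on $d$, $q$, $K$ and $\kappa$.
\end{corollary}
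\begin{proof}
The estimate \eqref{final} follows from \eqref{main}, since $2r\geq q$ and
\begin{equation*}
1+N\theta\leq(K+1)\left(1+\frac{N\theta}{K+1}\right).
\end{equation*}
As $2r\leq q+1\leq3q-1$, it applies to every window $\kappa\in C^{3q-1}([0,\infty))$. It implies \eqref{old1}, because the sum there has non-negative terms, the first of which is $1$. It implies \eqref{old2}, because $(1+N\theta)^K\geq1$.
\end{proof}

\end{document}
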